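# The diamond lemma for arbitrary linear topologies and arbitrary monomial orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hellström's generic diamond lemma assumes a metrizable topology, equicontinuous reductions, and a monomial order whose descending chains tend to zero. We remove the first hypothesis, replace the second by conditions that are necessary for the conclusion, and weaken the third. We also describe the quotient when the ambiguities do not resolve. Without metrizability, every partial order carries a topology in which the chain condition is automatic. This gives a diamond lemma for Hahn series over an arbitrary partially ordered set. In particular, Bergman's lemma holds for finitely presented algebras of noncommutative Hahn series with weights in any ordered abelian group.

## 1. Introduction

### 1.1 Setting

Let $R$ be a ring with 1. Let $M$ be a left $R$-module with a complete Hausdorff *linear* topology: the open submodules form a basis of neighbourhoods of $0$. The letter $U$ always denotes an open submodule. We are given:

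- a set $Y\subseteq M$ of *monomials* that spans a dense submodule, with a strict partial order $<$. We write $M_{<\mu}$ for the closed span of $\{\nu\in Y:\nu<\mu\}$;
- a set $T_1$ of continuous linear maps $M\to M$, the *simple reductions*, such that $t\mu=\mu$ or $t\mu\in M_{<\mu}$ for all $t\in T_1$ and $\mu\in Y$.

Let $T$ be the monoid generated by $T_1$. The elements of $Ta$ are the *reducts* of $a$, and $a$ is *stuck in* a set $C$ if $Ta\subseteq C$. A submodule $V$ is *invariant* if $TV\subseteq V$. The monoid $T$ is *equicontinuous* if for each $U$ there is an open submodule $W$ with $TW\subseteq U$.

Let $N=\{a: ta=a\text{ for all }t\in T\}$ be the closed submodule of *irreducible* elements. Let $I$ be the closed span of all $\nu-t\nu$ with $\nu\in Y$ and $t\in T_1$. Define $I_{<\mu}$ and $I_{\le\mu}$ in the same way, using only $\nu<\mu$ or $\nu\le\mu$ respectively.

An *ambiguity* is a triple $(t_1,\mu,t_2)\in T_1\times Y\times T_1$ with $t_1\mu\ne\mu\ne t_2\mu$. *Persistent reducibility* is the following property.

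**(P)** For all $a\in M$ and all $U$, some reduct of $a$ is stuck in a coset $b+U$ with $b\in N$.

A diamond lemma compares the following conditions.

- **(a)** For every ambiguity and every $U$ there are $s_1,s_2\in T$ with $s_1t_1\mu-s_2t_2\mu\in U$.
- **(a′)** Every ambiguity satisfies $t_1\mu-t_2\mu\in I_{<\mu}$.
- **(b)** (P) holds, and the coset $b+U$ in (P) is determined by $a$ and $U$.
- **(c)** $M=N\oplus I$, that is, every element has a unique normal form.
- **(c⁺)** $M=N\oplus I$, and the projection onto $N$ is continuous.

For metrizable $M$ this is the framework of [H2], with $R$ the ring generated by the operators used there. In that paper $U$ runs over a fixed neighbourhood basis. This does not change (b), since by (P) one can always reduce further into a coset of a smaller basic neighbourhood.

### 1.2 Known results

The diamond lemma is due to Newman [N], and for algebras to Bokut [Bo] and Bergman [B]. The most general topological version that I know is the following.

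**Theorem (Hellström [H2, Theorem 5.11], extending [H1]).** *Suppose that $M$ is metrizable, that $T$ is equicontinuous, and that every infinite descending chain in $Y$ tends to $0$. Then* (a), (a′), (b), (c) *are equivalent.*

Hellström comments on two of these hypotheses. After his Lemma 4.2 he writes that removing countability of the neighbourhood basis "would probably require a more powerful construction of reductions than as mere compositions of simple reductions". After his Lemma 4.9 he asks whether equicontinuity is the right condition, and suggests that something weaker should do.

Versions for power series are due to Becker [Be], Gerritzen–Holtkamp [GH] and Ivanov–Lopatkin [IL]. More recently, Chenavier [C], Chenavier–Cluzeau–Musson-Leymarie [CCM1, CCM2] and Musson-Leymarie [ML] proved confluence criteria and diamond lemmas for ideals and modules over $k[[x_1,\dots,x_d]]$. These results concern adic, hence metrizable, topologies. Schelstraete's theory for diagrammatic algebras [S] is discrete.

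### 1.3 New results

We use two conditions.

**(D)** Every infinite descending chain in $Y$ tends to $0$ in $M/N$. Equivalently, for every open submodule $G\supseteq N$, the set $Y\setminus G$ has no infinite descending chain.

**(E)** For every $U$ there is an invariant open submodule $V$ with $V\cap N\subseteq U$.

Condition (D) weakens Hellström's chain condition. Condition (E) weakens equicontinuity, which amounts to asking for $V\subseteq U$.

**Theorem A.** *Assume* (D). *The topology need not be metrizable.*

1. (c⁺) *holds if and only if* (a′) *and* (E) *hold.*
2. *Assume* (E). *There is a continuous linear projection $\pi$ of $M$ onto $N$ with $a-\pi a\in I$ for all $a$. Let $J$ be the closed span of the elements $\pi(t_1\mu-t_2\mu)$, taken over all ambiguities. Then $N\cap I=J$, and $M/I\cong N/J$ as topological modules. The conditions* (a′), (c), (c⁺) *and $N\cap I=0$ are equivalent.*
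3. *Assume* (E) *and* (P). *Then* (a), (a′), (b), (c), (c⁺) *are equivalent. When they hold, $\pi a\in\overline{Ta}$ for all $a$.*
4. *Equicontinuity of $T$ implies* (E) *and* (P).

Parts 3 and 4 show that Hellström's theorem holds for every complete Hausdorff linear topology, with the same finite reductions. Transfinite compositions appear only in the proof.

The hypotheses of part 3 are necessary for the five conditions to hold together: (c⁺) implies (E), and (b) implies (P). Equicontinuity is not necessary (Example 2). The next theorem identifies a classical situation in which (b) does force it.

**Theorem B.** *Assume* (D), *and suppose that $M$ is metrizable and $T_1$ is countable.*

1. (b) *holds if and only if* (a′), (E) *and* (P) *hold.*
2. *If each simple reduction is the identity on some open submodule, then* (b) *holds if and only if* (a′) *holds and $T$ is equicontinuous.*

Metrizability restricts the order as well as the topology. Under Hellström's hypotheses, $Y\setminus\{0\}$ is a countable union of well-founded sets, which excludes the order type of $\mathbb R$, for instance. Theorem A lets us treat every order.

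Let $(Y,<)$ be any partially ordered set and $k$ any nonzero ring. A subset of $Y$ is *well-founded* if it has no infinite descending chain. It is *Noetherian* if it meets each well-founded set in a finite set. Equivalently, each of its infinite subsets contains an infinite descending chain.

Let $k((Y))$ be the Hahn–Higman module [Hi] of series $a=\sum a_\mu\mu$ with Noetherian support. Give it the topology with basis
$$U_A=\{a: a_\mu=0\text{ for all }\mu\in A\},\qquad A\subseteq Y\text{ well-founded}.$$
This is the topology of a finiteness space in the sense of Ehrhard [E]; see also [BCJS].

A *rule* is a pair $(\mu,f)$ with $\mu\in Y$ and with $f\in k((Y))$ supported strictly below $\mu$. Its simple reduction is $a\mapsto a-a_\mu(\mu-f)$. Given a set $S$ of rules, write $\mu\rhd\nu$ if $\nu\in\operatorname{supp}f$ for some $(\mu,f)\in S$. The following condition involves only single rewriting steps.

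**(H)** If $\mu_0>\mu_1>\cdots$ and $\mu_n\rhd\nu_n$ for all $n$, then $\nu_m>\nu_n$ for some $m<n$.

**Theorem C.** *Let $(Y,<)$ be any partially ordered set and $S$ any set of rules on $M=k((Y))$. Then* (D) *holds, so Theorem A applies. Moreover:*

1. (H) *holds if and only if $T$ is equicontinuous.*
2. *Under* (H), *the conditions* (a), (a′), (b), (c), (c⁺) *are equivalent. They are also equivalent to the standard basis property* **(d)**: *for $f\in I$, every maximal element of $\operatorname{supp}f$ is the left side of a rule.*
3. *If $S$ is countable, then* (b) *holds if and only if* (a) *and* (H) *hold.*

If $Y$ is well-founded, the topology is discrete, (H) is vacuous, and we recover the classical lemma.

Now let $k$ be commutative and let $Y=X^*$ be a free monoid. A partial order on $X^*$ is *multiplicative* if $w'<w$ implies $uw'v<uwv$ for all words $u,v$. A *weight order* is given by a homomorphism $\deg$ from $X^*$ to a totally ordered abelian group, together with a well-founded multiplicative partial order $\prec$. One puts $w'<w$ if $\deg w'<\deg w$, or if the degrees agree and $w'\prec w$. The degrees of letters may have either sign.

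**Corollary D.** *Let $<$ be any multiplicative partial order on $X^*$. Let $S_0$ be a set of rules, and put $S=\{(uwv,ufv):(w,f)\in S_0,\ u,v\in X^*\}$. Then $k((X^*))$ is an algebra, and $I$ is the closed two-sided ideal generated by the elements $w-f$ with $(w,f)\in S_0$.*

*Under* (H), *the conditions of Theorem C(2) hold if and only if the overlap and inclusion ambiguities of $S_0$, in the sense of* [B], *satisfy $t_1\mu-t_2\mu\in I_{<\mu}$.*

*Condition* (H) *is automatic if $<$ is a weight order and $S_0$ is finite.*

## 2. Reduction modulo an invariant open submodule

We assume (D) in Sections 2 and 3. Open submodules are closed, and a closed submodule $L$ equals $\bigcap_U(L+U)$. For $t\in T$ we have
$$tM_{<\mu}\subseteq M_{<\mu},\qquad (1-t)M_{<\mu}\subseteq I_{<\mu},\qquad (1-t)M\subseteq I.\tag{1}$$
For simple $t$, these inclusions hold on monomials and extend by linearity and continuity. For composites, use $1-st=(1-t)+(1-s)t$. In particular, every submodule containing $I$ is invariant.

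Suppose $t\in T$ and $t\mu\neq\mu$. Taking the first factor of $t$ that moves $\mu$ gives
$$t\mu=st_1\mu\in M_{<\mu}\quad\text{with } s\in T,\ t_1\in T_1,\ t_1\mu\ne\mu.\tag{2}$$

**Lemma 1.** *Let $G\supseteq N$ be an open submodule such that $M_{<\mu}\subseteq G$ implies $\mu\in G$. Then $G=M$.*

*Proof.* Since $G$ is closed, each monomial outside $G$ has a smaller monomial outside $G$. By (D), $Y\subseteq G$. Hence $G=M$. ∎

Let $\mathcal V$ be the set of invariant open submodules. It is closed under finite intersections. For $V\in\mathcal V$, the monoid $T$ acts on $M/V$ and fixes $(N+V)/V$ pointwise. The next two lemmas adapt the inductions of [B] and [H2] to this quotient.

**Lemma 2.** *Let $V\in\mathcal V$ and $a\in M$.*

1. *For every sequence $t_1,t_2,\dots$ in $T_1$, the sequence $t_n\cdots t_1a+V$ is eventually constant.*
2. *Some reduct of $a$ lies in $N+V$.*

*Proof.* For part 1, the elements with this property form a submodule $G\supseteq N+V$. Suppose $M_{<\mu}\subseteq G$. In a given sequence, either every $t_n$ fixes $\mu$, or the first one that moves $\mu$ sends it into $G$. So $\mu\in G$, and Lemma 1 applies.

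For part 2, let $G$ be the set of $a$ such that every reduct of $a$ has a reduct in $N+V$. It contains $N+V$. Given $a,a'\in G$ and $s\in T$, choose $t$ with $tsa\in N+V$, and then $t'$ with $t'tsa'\in N+V$. Then $t'ts(ra+a')\in N+V$ for all $r\in R$. So $G$ is a submodule.

Suppose $M_{<\mu}\subseteq G$ and $\mu\notin N$. By (2), each reduct of $\mu$ lies in $M_{<\mu}$ or equals $\mu$. In the second case a simple reduction sends it into $M_{<\mu}$. So $\mu\in G$, and Lemma 1 applies. ∎

**Lemma 3.** *Let $V\in\mathcal V$. If $t_1\mu-t_2\mu\in I_{<\mu}+V$ for every ambiguity, then $N\cap I\subseteq V$.*

*Proof.* Let $G$ be the set of $a$ whose reducts in $N+V$ are all congruent modulo $V$. Such reducts exist by Lemma 2(2). Write $\rho(a)\in(N+V)/V$ for their class. The set $G$ is invariant, and $\rho(ta)=\rho(a)$ for $a\in G$. Also $G\supseteq N+V$, and $\rho(a)=a+V$ on $N+V$.

Let $a,a'\in G$ and $r\in R$, and suppose $t(ra+a')\in N+V$. Applying Lemma 2(2) twice gives $s\in T$ with $sta,sta'\in N+V$. Then
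$$t(ra+a')+V=st(ra+a')+V=r\rho(a)+\rho(a').$$
So $G$ is a submodule and $\rho$ is linear. Both $G$ and $\ker\rho$ contain $V$, so both are open and closed.

Suppose $M_{<\mu}\subseteq G$ and $\mu\notin N+V$. Then $I_{<\mu}+V\subseteq\ker\rho$. By hypothesis, $\rho(t_1\mu)$ is therefore the same for all simple reductions $t_1$ that move $\mu$. By (2), every reduct of $\mu$ in $N+V$ has this class. So $\mu\in G$.

Lemma 1 gives $G=M$. Hence $I\subseteq\ker\rho$, and $b+V=\rho(b)=0$ for $b\in N\cap I$. ∎

We now need approximate normal forms that are coherent as $V$ varies. In [H2] they are chosen one after another along a countable neighbourhood basis. We instead use a single transfinite schedule of reductions for all $a$ and all $V$. Transfinite reduction along a well-ordered set of monomials is used for commutative power series in [Be, CCM2]. Here we enumerate the reductions, so the monomials need be neither totally ordered nor independent.

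**Lemma 4.** *There are linear maps $\pi_V:M\to(N+V)/V$, for $V\in\mathcal V$, such that:*

1. *for each $a$ there is $t\in T$ with $\pi_V(a)=ta+V$;*
2. *if $V'\subseteq V$, then $\pi_V(a)$ is the image of $\pi_{V'}(a)$ in $M/V$.*

*Proof.* Let $\kappa\ge|T_1|$ be an infinite cardinal. Split $\kappa$ into $\kappa$ cofinal subsets. This gives a family $(t_\xi)_{\xi<\kappa}$ in $T_1\cup\{1\}$ in which every simple reduction occurs cofinally often.

Fix $V$ and $a$. Define $a_\xi\in M/V$ for $\xi\le\kappa$ by $a_0=a+V$ and $a_{\xi+1}=t_\xi a_\xi$. At a limit ordinal $\lambda$, let $a_\lambda$ be the eventual value of $(a_\xi)_{\xi<\lambda}$.

We check that this value exists, given the definition below $\lambda$. Call $\xi<\lambda$ a *jump* if $a_{\xi+1}\ne a_\xi$. By transfinite induction, $a_\eta=a_\xi$ whenever $\xi\le\eta<\lambda$ and $[\xi,\eta)$ contains no jump. Suppose there were infinitely many jumps, and let $\xi_1<\xi_2<\cdots$ be the first $\omega$ of them. Then the sequence
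$$a_{\xi_n+1}=t_{\xi_n}\cdots t_{\xi_1}a_0$$
would change at every step, contrary to Lemma 2(1). So there are finitely many jumps. Hence $a_\lambda$ exists and has the form $ta+V$ with $t\in T$.

Put $\pi_V(a)=a_\kappa$. Each simple reduction occurs after the last jump, so it fixes $a_\kappa$. By Lemma 2(2), $a_\kappa\in(N+V)/V$. Linearity in $a$ and compatibility in $V$ hold at every stage $\xi$ by transfinite induction, because the schedule depends on neither $a$ nor $V$. ∎

## 3. Proof of Theorem A

**Step 1: under (E), the projection $\pi$ exists.** Given $a$, choose $b_V\in N$ with $\pi_V(a)=b_V+V$. For $V'\subseteq V$ we have $b_{V'}-b_V\in N\cap V$. By (E), $(b_V)_{V\in\mathcal V}$ is a Cauchy net. Let $\pi a\in N$ be its limit. Each $V$ is closed, so
$$\pi a+V=\pi_V(a)\qquad\text{for all }V\in\mathcal V.\tag{3}$$
By (E), $\bigcap_V(N\cap V)=0$. So (3) determines $\pi a$ within $N$, and $\pi$ is linear. By Lemma 4(1), $\pi$ is the identity on $N$ and $\pi V\subseteq N\cap V$. Thus $\pi$ is continuous, again by (E).

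For any $U$, apply (3) with $V=I+U\in\mathcal V$. Lemma 4(1) and (1) give $a-\pi a\in I+U$. Hence $a-\pi a\in I$.

**Step 2: under (E), $N\cap I=J$.** Let $d=t_1\mu-t_2\mu$ come from an ambiguity. Then $d\in I\cap M_{<\mu}$, so $\pi d\in N\cap I$. This proves $J\subseteq N\cap I$.

Let $V\in\mathcal V$. By (3), $\pi d\in td+V$ for some $t\in T$. By (1),
$$d=(d-td)+(td-\pi d)+\pi d\in I_{<\mu}+V+J.$$
Since $J\subseteq N$, the submodule $V+J$ belongs to $\mathcal V$. Lemma 3 gives
$$N\cap I\subseteq N\cap(V+J)=(N\cap V)+J.$$
By (E), and because $J$ is closed, $N\cap I\subseteq J$. Finally, $\pi$ and the inclusion $N\to M$ induce mutually inverse continuous maps between $M/I$ and $N/J$.

**Step 3: under (E), each of (a′), (c) and $N\cap I=0$ implies (c⁺).** If (a′) holds, Lemma 3 gives $N\cap I\subseteq\bigcap_V(N\cap V)=0$. Condition (c) also gives $N\cap I=0$. If $N\cap I=0$, then $\ker\pi=I$ by Step 1, and (c⁺) follows.

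**Step 4: (c⁺) implies (E) and (a′).** Let $\pi$ be the projection onto $N$ along $I$, and fix $U$. The submodule $V=\pi^{-1}(U)$ is open. It is invariant because it contains $I$, and $V\cap N\subseteq U$. This proves (E).

Put $q=1-\pi$, and call $\mu\in Y$ *good* if $q\mu\in I_{\le\mu}+U$. If all $\nu<\mu$ are good, continuity of $q$ gives
$$qM_{<\mu}\subseteq I_{<\mu}+U.\tag{4}$$
All monomials in the open submodule $q^{-1}(U)\supseteq N$ are good. If some monomial is not good, then by (D) there is a minimal such $\mu$. Since $\mu\notin N$, there is $t\in T_1$ with $t\mu\in M_{<\mu}$. By (4),
$$q\mu=(\mu-t\mu)+qt\mu\in I_{\le\mu}+U,$$
which is a contradiction.

So (4) holds for all $\mu$ and $U$, and $qM_{<\mu}\subseteq I_{<\mu}$. Since $q$ is the identity on $I$, we get $I\cap M_{<\mu}\subseteq I_{<\mu}$. This implies (a′). Parts 1 and 2 are proved.

**Step 5: (b) implies (a), and (a) implies (a′).** Assume (b), and fix an ambiguity and $U$. Choose $s_i$ with $s_it_i\mu$ stuck in $b_i+U$, where $b_i\in N$. Both elements are reducts of $\mu$, so the two cosets coincide. This gives (a).

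If (a) holds, then by (1), for each $U$,
$$t_1\mu-t_2\mu=(1-s_1)t_1\mu-(1-s_2)t_2\mu+(s_1t_1\mu-s_2t_2\mu)\in I_{<\mu}+U.$$
This gives (a′).

**Step 6: (c⁺) and (P) imply (b).** Suppose $ta$ is stuck in $b+U$. Put $U'=U\cap\pi^{-1}(U)$. By (P), $sta\in b'+U'$ for some $s\in T$ and $b'\in N$. Then $b'+U=b+U$, and $\pi a=\pi(sta)\in b'+U$. So $b+U=\pi a+U$. This proves (b), and also $\pi a\in\overline{Ta}$. Part 3 follows.

**Step 7: equicontinuity implies (E) and (P).** Given $U$, the submodule $V=\{a:Ta\subseteq U\}$ is invariant, open and contained in $U$. This gives (E). By Lemma 2(2), each element has a reduct in some $b+V$ with $b\in N$. That reduct is stuck in $b+V\subseteq b+U$. This gives (P) and completes the proof. ∎

## 4. Proof of Theorem B

The following is the Baire category argument of the Banach–Steinhaus theorem.

**Lemma 5.** *Suppose that $T_1$ is countable and* (P) *holds. Let $L$ be a closed metrizable submodule of $M$, and fix $U$. Then for some $t\in T$ the submodule*
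$$F_t=\{a\in L:\ sta-ta\in U\text{ for all }s\in T\}$$
*is open in $L$.*

*Proof.* The countably many submodules $F_t$ are closed, and by (P) they cover $L$. The group $L$ is complete and metrizable. By Baire's theorem some $F_t$ has an interior point, and is therefore open. ∎

*Proof of Theorem B.* Both "if" statements follow from Theorem A. Assume (b). Then (P) holds, and (a′) holds by Step 5. Fix $U$, and take $t$ from Lemma 5 with $L=M$.

For part 1, let $V$ be the set of elements that have a reduct stuck in $U$. If $a\in V$ and $s\in T$, then by (P) some reduct of $sa$ is stuck in a coset $b+U$ with $b\in N$. By (b) this coset is $U$. So $V$ is invariant.

Given $a,a'\in V$, choose $s$ with $sa$ stuck in $U$, and then $s'$ with $s'sa'$ stuck in $U$. Then $s's(ra+a')$ is stuck in $U$ for all $r\in R$. So $V$ is a submodule. It is open because it contains $F_t\cap t^{-1}(U)$. Clearly $V\cap N\subseteq U$. This proves (E).

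For part 2, the composite $t$ is the identity on some open submodule $W$. Then $Ta\subseteq U$ for all $a$ in the open submodule $F_t\cap W\cap U$. So $T$ is equicontinuous. ∎

## 5. Arbitrary orders

### Proof of Theorem C

Finite unions of well-founded sets are well-founded, so the $U_A$ form a neighbourhood basis. The quotient $M/U_A$ is the free $k$-module on $A$. A compatible family of elements of these quotients is exactly a function $Y\to k$ whose support meets every $A$ in a finite set. Hence $M=\varprojlim M/U_A$ is complete and Hausdorff.

Each series is the limit of its finite truncations. So $Y$ spans a dense submodule, and $M_{<\mu}$ consists of the series supported below $\mu$. The simple reduction of $(\mu,f)$ is $k$-linear and is the identity on $U_{\{\mu\}}$. Thus we are in the setting of §1.1. The module $N$ consists of the series whose support contains no left side of a rule.

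An infinite descending chain meets each well-founded set in a finite set, so it tends to $0$. In particular (D) holds.

**(H) implies equicontinuity.** We use a minimal bad sequence argument in the manner of Nash-Williams [NW]. The claim below is a dual form of van der Hoeven's theorem on iterating Noetherian choice operators [vdH].

Let $A$ be well-founded. Let $\hat A$ be the set of $\mu$ from which a $\rhd$-path of length $\ge0$ leads into $A$. Let $\ell(\mu)$ be the least length of such a path. We claim that $\hat A$ is well-founded.

Suppose it is not. Choose $\mu_0,\mu_1,\dots$ recursively so that $\mu_0>\dots>\mu_n$ begins an infinite descending chain in $\hat A$, with $\ell(\mu_n)$ as small as possible at each step. Only finitely many $\mu_n$ lie in $A$. For every other $n$, choose $\nu_n\in\hat A$ with $\mu_n\rhd\nu_n$ and $\ell(\nu_n)=\ell(\mu_n)-1$.

Condition (H) applies to every subsequence. By Ramsey's theorem there are therefore indices $1\le n_1<n_2<\cdots$ with $\nu_{n_1}>\nu_{n_2}>\cdots$. Since $\nu_{n_1}<\mu_{n_1}$,
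$$\mu_0>\dots>\mu_{n_1-1}>\nu_{n_1}>\nu_{n_2}>\cdots$$
is an infinite descending chain in $\hat A$. This contradicts the choice of $\mu_{n_1}$ and proves the claim.

If $(\mu,f)\in S$ and $\mu\notin\hat A$, then $\operatorname{supp}f$ misses $\hat A$. So $U_{\hat A}$ is an invariant open submodule contained in $U_A$. Hence $T$ is equicontinuous.

**If (H) fails, then equicontinuity fails, and for countable $S$ so does (P).** Take $\mu_0>\mu_1>\cdots$ and $\mu_n\rhd\nu_n$ violating (H). The set $A=\{\nu_n:n\ge0\}$ is well-founded, because the indices along an infinite descending chain in $A$ could not keep decreasing.

Let $t_n$ be the simple reduction of a rule witnessing $\mu_n\rhd\nu_n$. The coefficient at $\nu_n$ shows that
$$t_n\mu_n-\mu_n\notin U_A\qquad\text{for all }n.\tag{5}$$
Since $\mu_n\to0$, the monoid $T$ is not equicontinuous. This completes part 1.

Suppose in addition that $S$ is countable and (P) holds. The series supported on $\{\mu_n:n\ge0\}$ form a closed submodule $L\cong k^{\mathbb N}$ with the product topology, which is metrizable. Take $t$ from Lemma 5 with $U=U_A$. This $t$ is the identity on an open submodule. So for large $n$ we have both $\mu_n\in F_t$ and $t\mu_n=\mu_n$. This contradicts (5).

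Thus (b) implies (H) when $S$ is countable. Together with part 1 and Theorem A, this proves part 3, and all of part 2 except the statement about (d).

**Property (d).** An infinite ascending chain is well-founded, so a nonempty Noetherian set has a maximal element. Hence (d) implies $N\cap I=0$, and this implies (c⁺).

Conversely, assume the five conditions. Let $f\in I$, and suppose that a maximal element $\mu$ of $\operatorname{supp}f$ is not a left side. A simple reduction changes coefficients only at or below a left side that occurs in the support. So $\mu$ remains maximal, with the same nonzero coefficient, in every reduct of $f$. This contradicts $0=\pi f\in\overline{Tf}$. ∎

### Proof of Corollary D

**The algebra structure.** Let $B$ be Noetherian and $A$ well-founded. We claim that $A'=\{v:Bv\cap A\ne\emptyset\}$ is well-founded. Otherwise take $v_0>v_1>\cdots$ and $u_n\in B$ with $u_nv_n\in A$. Along a subsequence, $(u_n)$ is constant or descending. Then $(u_nv_n)$ is descending in $A$, a contradiction. The same holds with left and right exchanged.

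It follows that, for Noetherian $B$ and $B'$, only finitely many pairs in $B\times B'$ have their product in $A$. So $BB'$ is Noetherian, and $k((X^*))$ is a subalgebra of the algebra of all formal series in $X$.

If $f$ has support $B$, then $fU_{A'}\subseteq U_A$. By symmetry, multiplication is separately continuous. Hence $I$, the closed span of the elements $u(w-f)v$, is the closed ideal stated. Also $uI_{<\mu}v\subseteq I_{<u\mu v}$ for all words $u,v$.

**Ambiguities.** We follow [B]. If the two occurrences of left sides in an ambiguity intersect, then the ambiguity is trivial or is a two-sided multiple of an overlap or inclusion ambiguity. The inclusion just proved handles this case.

Otherwise $\mu=uwmw'v$ for rules $(w,f),(w',f')\in S_0$ and words $u,m,v$. The difference of the two reducts is
$$u(fmw'-wmf')v=ufm(w'-f')v-u(w-f)mf'v.$$
The series $f$ is a limit of linear combinations of words smaller than $w$. By separate continuity, the first term on the right lies in $I_{<\mu}$. The same holds for the second term. So (a′) need only be checked on overlaps and inclusions.

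**Weight orders.** Put
$$\Delta=\{\deg w-\deg w':(w,f)\in S_0,\ w'\in\operatorname{supp}f\}.$$
The degrees occurring in a Noetherian set contain no infinite strictly increasing sequence. So $\Delta$ is well-ordered when $S_0$ is finite. This is the only use of finiteness.

Let $\mu_0>\mu_1>\cdots$ and $\mu_n\rhd\nu_n$. Since $\prec$ is well-founded, we may pass to a subsequence along which $\deg\mu_n$ strictly decreases. The differences $\delta_n=\deg\mu_n-\deg\nu_n$ lie in $\Delta$, so $\delta_m\le\delta_n$ for some $m<n$. Then $\deg\nu_m>\deg\nu_n$, which proves (H). ∎

## 6. Examples and sharpness

In this section $k$ is a field. An arrow $\mu\to f$ denotes the simple reduction that sends $\mu$ to $f$ and fixes the other monomials.

**Example 1: non-metrizability occurs with two generators.** Let $X=\{x,y\}$, with $\deg x=1$ and $\deg y=-\sqrt2$. Break ties length-lexicographically with $x\prec y$. Let $f\in k((X^*))$ have all its degrees below $1-\sqrt2$. These degrees may accumulate at finite values.

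The rule $yx\to xy+f$ has no overlap or inclusion ambiguities. By Corollary D, every element of $k((X^*))$ has a unique normal form $\sum c_{ij}x^iy^j$.

No complete metrizable linear topology on this algebra has continuous coefficient maps and makes descending chains tend to $0$. Indeed, let $B_1\supseteq B_2\supseteq\cdots$ be a basis of open submodules for such a topology. The degrees of words are dense in $\mathbb R$, so the words with degree in $(n,n+1)$ include an infinite descending chain. One of them, $w_n$, must lie in $B_n$. Then $\sum w_n$ converges to a series whose support is an infinite ascending chain, which is impossible.

**Example 2: equicontinuity is not necessary.** Take $M=k\langle\!\langle p,q,x,y,z\rangle\!\rangle$ with the usual adic topology, and order words by length. Apply in all contexts the rules
$$pz\to x-y,\qquad qx\to z,\qquad qy\to z.$$
There are no overlaps or inclusions. By Bergman's lemma [B], (a) holds and polynomials have a linear normal form map $\pi$.

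Cut a word after each letter $x$, $y$ or $z$. The rules act within the resulting blocks. Since $\pi(qpz)=0$, the normal form of a block of length $m$ is a possibly zero combination of blocks of length at least $\max(1,m-2)\ge m/3$. So $\pi$ extends continuously to $M$, and (c⁺) holds.

On the other hand, $(qp)^nz$ tends to $0$ and has the reduct
$$z-\sum_{j=0}^{n-1}(qp)^jqy.$$
So $T$ is not equicontinuous, and (b) fails by Theorem B(2).

Now adjoin $\pi$ to $T_1$. This leaves $N$ and $I$ unchanged and makes (P) true. All five conditions then hold, although $T$ is still not equicontinuous.

**Example 3: without (P), (c⁺) does not imply (a).** Let $Y=\{x_0<x_1<\dots<z\}$, and give $M=\mathbb Z^Y$ the product topology. Take four simple reductions, each fixing the monomials not mentioned:

- the first sends $x_n$ to $x_{n-1}$ for all odd $n$;
- the second does so for all even $n$, with $x_{-1}=0$;
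- the third and fourth are $z\to\sum_n x_n$ and $z\to0$.

Then $N=0$ and $I=M$, so (c⁺) holds. The only reducts of $\sum x_n$ are itself, $2\sum x_{2n}$ and $2\sum x_{2n+1}$. So (a) fails at $z$.

**Example 4: without (E), (b) does not imply (c).** Let $Y=\{x_0>x_1>\dots>y\}$, so that $k((Y))=k^Y$ with the product topology. Choose a linear functional $\Phi$ with $\Phi(\mu)=1$ for all $\mu\in Y$. Take all rules $(x_n,f)$ with $\Phi(f)=1$. Reductions preserve $\Phi$, and $N=ky$.

An element $a$ with leading term $cx_n$ reduces in one step to $\Phi(a)y$, by the rule with $f=x_n-c^{-1}(a-\Phi(a)y)$. Hence (b), (a) and (a′) hold. But $x_n-y\in I$ and $x_n$ tends to $0$, so $y\in N\cap I$.

Thus (E) cannot be omitted from Theorem A(3). The same example shows that countability of the set of reductions cannot be omitted from Theorem B or Theorem C(3).

**Example 5: (D) cannot be deleted from Theorem A.** This is the classical counterexample to Newman's lemma without termination. On the discrete vector space with basis $x_0>x_1>\dots>y$, take the rules
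$$x_n\to x_{n+1},\qquad x_{2n}\to y,\qquad x_{2n+1}\to0.$$
Then (E), (P) and (a) hold, but $y\in N\cap I$.

**Example 6: the topology must be linear.** In the real space $\ell^1$ with unit vectors $y,e_0,e_1,\dots$, put $x_n=2^{-n}e_n$. Use the order of Example 5 and the rules
$$x_n\to x_{n+1},\qquad x_n\to x_{n+1}+2^{-n-1}y.$$
All reductions have norm at most $1$, and descending chains tend to $0$. Both one-step reducts of $x_n$ have reducts converging to $2^{-n-1}y$. So (a) holds, with norm balls in place of the submodules $U$. Yet $y\in N\cap I$. This is the phenomenon behind Faggian's counterexample to Newman's lemma in probabilistic rewriting [F].
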